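\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,a4,hyperref}

\theoremstyle{plain}
\newtheorem{Theo}{Theorem}[section]
\newtheorem{Prop}[Theo]{Proposition}
\newtheorem{Lem}[Theo]{Lemma}
\newtheorem{Cor}[Theo]{Corollary}
\theoremstyle{definition}
\newtheorem{Def}[Theo]{Definition}
\theoremstyle{remark}
\newtheorem{Rema}[Theo]{Remark}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}
\DeclareMathOperator{\Int}{Int}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\KVol}{KVol}
\DeclareMathOperator{\SysVol}{SysVol}
\DeclareMathOperator{\sys}{sys}
\DeclareMathOperator{\Area}{Area}

\title{Algebraic intersections on translation surfaces and planar packings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give sharp bounds for the intersection of two closed curves on a translation surface in terms of their lengths. Boulanger and Pasquinelli proved such a bound for surfaces made of convex polygons, assuming that no angle is acute and that no polygon is glued to itself. We remove the second assumption with no loss in the constant, and we extend the bound to acute angles. Both results follow from an estimate valid on every translation surface, which also proves their conjecture that $\KVol\le\frac{2}{\sqrt3}\SysVol$ when there is a single singularity. For general Riemannian surfaces we show that $\KVol\le2\SysVol$, and we use this to compute KVol on new families of Bouw-M\"oller surfaces, where equality holds.
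\end{abstract}

\section{Introduction}

Let $X$ be a closed oriented surface of positive genus, with a Riemannian metric in which finitely many conical singularities are allowed. One sets
\[
\KVol(X):=\Vol(X)\cdot\sup_{\gamma,\delta}\frac{\Int(\gamma,\delta)}{l(\gamma)l(\delta)},
\qquad
\SysVol(X):=\frac{\Vol(X)}{\sys(X)^2}.
\]
Here $\gamma$ and $\delta$ run over piecewise smooth closed curves, $\Int$ is the algebraic intersection, $l$ is the length, and $\sys(X)$ is the least length of a closed curve which is non-zero in homology. The invariant KVol goes back to Massart's thesis \cite{Mas96}. Massart and Muetzel \cite{MM} proved that $1\le\KVol(X)\le9\SysVol(X)$.

On translation surfaces, exact values are known for several families. These include staircases \cite{CKM}, double regular polygons \cite{BLM}, regular polygons \cite{Bou23,Bou25}, and many Bouw-M\"oller surfaces \cite{BP,Bou25}. For hyperbolic surfaces we refer to \cite{MM,JP}, and to Torkaman \cite{Tor} for the geometric intersection.

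The work closest to ours is that of Boulanger and Pasquinelli \cite{BP}. They consider a translation surface glued from polygons whose shortest side has length $l_0$, under two hypotheses:
\begin{itemize}
\item[(P1)] the polygons are convex and have no acute angle;
\item[(P2)] no polygon is glued to itself along a side.
\end{itemize}
Their Theorem 1.3 states that $\Int(\gamma,\delta)\le l(\gamma)l(\delta)/l_0^2$ for all closed curves. They expect (P2) to be unnecessary, as it is for regular polygons by \cite{Bou23}. They also suggest \cite[\S3.5.4]{BP} that acute angles could be allowed at the cost of replacing $l_0$ by $l_0\sin\theta_0$, where $\theta_0$ is the smallest angle, provided that (P2) holds and that any two consecutive angles at a singularity add up to at least $\pi$.

We prove both statements, assuming convexity only. Given finitely many polygons, let $\theta_0$ be the minimum of $\pi/2$ and of their angles. Let $d$ be the least distance, within a polygon, from a vertex to a side not containing it. All vertices count as singularities, and $s$ denotes the length of a shortest saddle connection.

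\begin{Theo}\label{theo:convex}
Let $X$ be a translation surface obtained by gluing finitely many convex polygons side to side. For all closed curves $\gamma$ and $\delta$ on $X$,
\begin{equation}\label{eq:convex}
\frac{\Int(\gamma,\delta)}{l(\gamma)l(\delta)}\le\frac1{sd}\le\frac1{(l_0\sin\theta_0)^2}.
\end{equation}
In particular, (P1) alone gives the bound $1/l_0^2$. Under (P1), two closed saddle connections achieving this bound both have length $l_0$ or are perpendicular. If all angles are greater than $\pi/2$, they must be sides of length $l_0$.
\end{Theo}

This is a consequence of an estimate in which no polygons appear. Call a flat triangle bounded by saddle connections \emph{small} if its sides have length at most $\sqrt2\,s$ (see Definition \ref{def:triangle}). Let $\cA$ be the least area of a small triangle of $X$, with $\cA=\infty$ if there is none.

\begin{Theo}\label{theo:main}
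For all closed curves $\gamma$ and $\delta$ on a translation surface $X$,
\begin{equation}\label{eq:main}
\frac{\Int(\gamma,\delta)}{l(\gamma)l(\delta)}\le\max\left(\frac1{s^2},\frac1{2\cA}\right)\le\frac2{\sqrt3\,s^2}.
\end{equation}
\end{Theo}

When there is a single singularity we have $s=\sys(X)$, and we obtain Conjecture 1.9 of \cite{BP}:

\begin{Cor}\label{cor:conj}
Every translation surface $X$ with a single singularity satisfies
\[
\KVol(X)\le\frac2{\sqrt3}\SysVol(X).
\]
Equality occurs in every genus, and it forces $X$ to contain an equilateral triangle bounded by shortest saddle connections.
\end{Cor}

The proof in \cite{BP} cuts the curves along the sides of the polygons and counts the intersections of the pieces. We instead regard the intersection points of two saddle connections $\alpha$ and $\beta$ as a subset of the torus $\alpha\times\beta$, and bound its density. This torus was used by Torkaman \cite[\S2]{Tor}, who packs squares in it to get the bound $4/\sys^2$ on hyperbolic surfaces (for the geometric intersection and the homotopical systole). To reach sharp constants we collapse all singularities to one point and we measure distances in the torus by holonomy. We then show that three nearby points of the torus produce a small triangle of $X$ of the same shape.

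\subsection{Several singularities and Bouw-M\"oller surfaces}

With several singularities, $s$ can be smaller than $\sys(X)$ and the constant $2/\sqrt3$ of Corollary \ref{cor:conj} is no longer valid. The right constant is $2$, and it replaces the constant $9$ of \cite{MM} for all metrics.

\begin{Theo}\label{theo:two}
Let $X$ be a closed oriented Riemannian surface of positive genus, possibly with conical singularities. Then $\KVol(X)\le2\SysVol(X)$.
\end{Theo}

On the Bouw-M\"oller surface $S_{m,n}$, KVol is computed in \cite{BP} for coprime $m$ and $n$. Boulanger \cite{Bou25} computes it for $1<\gcd(m,n)<n$ when $m,n\ge8$ (and also for $m=2$, $n\ge8$), and expects the restriction on the size of $m$ and $n$ to be unnecessary. Theorem \ref{theo:two} lifts it when there are at least three singularities.

\begin{Theo}\label{theo:BM}
If $3\le\gcd(m,n)<n$, then
\[
\KVol(S_{m,n})=\frac{\Vol(S_{m,n})}{2\sin^2(\pi/m)}=2\SysVol(S_{m,n}).
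\]
\end{Theo}

\subsection{Additional comments}

\paragraph{On sharpness.} The first inequalities in \eqref{eq:convex} and \eqref{eq:main} are attained in every genus and for every value of $d/s$, respectively $2\cA/s^2$, in $[\sqrt3/2,1]$; see \S\ref{sec:sharp}. We do not claim that the last bound in \eqref{eq:convex} is sharp for $\theta_0<\pi/2$. Without (P2), equality under (P1) is no longer confined to the short curves listed in \cite{BP}: on the square torus, any two perpendicular saddle connections achieve it when suitably oriented.

\paragraph{Other flat surfaces.} Inequality \eqref{eq:convex} and the bound $2/(\sqrt3\,s^2)$ also hold on half-translation surfaces; see \S\ref{sec:half}. Infinite surfaces and flat metrics with arbitrary cone angles, which are discussed in \cite{BP}, are not covered by Theorems \ref{theo:convex} and \ref{theo:main}.

\subsection{Organisation of the paper}
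Section \ref{sec:prelim} collects the background. In Section \ref{sec:main} we prove Theorem \ref{theo:main} and Corollary \ref{cor:conj}, using a statement about periodic subsets of the plane whose proof is postponed to Section \ref{sec:planar}. Section \ref{sec:convex} contains the proof of Theorem \ref{theo:convex}, and Section \ref{sec:BM} those of Theorems \ref{theo:two} and \ref{theo:BM}.

\section{Preliminaries on translation surfaces}\label{sec:prelim}

\subsection{Saddle connections and triangles}
Our translation surfaces are compact and connected. Each comes with a finite non-empty set $\Sigma$ of \emph{singularities}, which contains the cone points and may contain points of angle $2\pi$. A \emph{saddle connection} is a straight segment which meets $\Sigma$ exactly at its endpoints. The \emph{holonomy} of a path is the integral of $dz$ along it, seen in $\RR^2$.

We use two standard facts (see \cite{MT}). First, a closed geodesic avoiding $\Sigma$ can be translated across its cylinder until it meets $\Sigma$. Hence every non-contractible closed curve is freely homotopic to a concatenation of saddle connections of no greater length. Second, in a direction containing no saddle connection, every infinite half-trajectory is dense.

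\begin{Def}\label{def:triangle}
A \emph{triangle of $X$} is a continuous map from a non-degenerate Euclidean triangle to $X$ which sends the vertices, and no other point, to $\Sigma$, and which is a translation in local charts away from the vertices. It is \emph{small} if its sides have length at most $\sqrt2\,s$.
\end{Def}

There are finitely many small triangles. To estimate their areas, we set
\[
D(c):=c\sqrt{1-c^2/4},
\]
which is twice the area of the triangle with sides $1,1,c$. The function $D$ is strictly increasing on $[0,\sqrt2]$, and $D(2\sin\frac\theta2)=\sin\theta$.

\begin{Lem}\label{lem:euclid}
Let $T$ be a Euclidean triangle with sides $1\le c_1\le c_2\le c_3\le\sqrt2$. Then $T$ has no obtuse angle, $2\Area(T)\ge D(c_3)\ge\sqrt3/2$, and every point of $T$ is at distance less than $1$ from some vertex.
\end{Lem}
\begin{proof}
For $(c_1^2,c_2^2,c_3^2)\in[1,2]^3$ we have $c_j^2+c_k^2-c_i^2\ge0$, so no angle is obtuse. By Heron's formula, $2(c_j^2+c_k^2-c_i^2)$ is the derivative of $16\Area(T)^2$ with respect to $c_i^2$. Lowering $c_1$ and $c_2$ to $1$ therefore does not increase the area. Finally, if $Z$ has barycentric coordinates $t_i$ with respect to the vertices $V_i$, then
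\[
\sum_it_i|Z-V_i|^2=\sum_{i<j}t_it_j|V_i-V_j|^2\le\frac23.\qedhere
\]
\end{proof}

In particular $2\cA\ge\frac{\sqrt3}2s^2$, which is the second inequality in \eqref{eq:main}. Equality requires an equilateral triangle of side $s$.

\subsection{Collapsing the singularities}
Let $\hat X$ be the length space obtained by identifying all points of $\Sigma$ to a single point $*$. Every saddle connection becomes a loop in $\hat X$. Since $H_1(\hat X)=H_1(X,\Sigma)$, the holonomy of a loop in $\hat X$ depends only on its free homotopy class.

Near $*$, the space $\hat X$ is a wedge of Euclidean cones of angle at least $2\pi$. It is therefore compact and locally CAT(0), and the following facts hold (see \cite[Chapters II.4--II.6]{BH}). Geodesics are understood in the local sense.
\begin{itemize}
\item[(G1)] A non-contractible loop based at $*$ is homotopic, relative to $*$, to a concatenation of saddle connections of no greater length.
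\item[(G2)] Every non-trivial free homotopy class contains a closed geodesic, and every closed geodesic has minimal length in its class.
\item[(G3)] A concatenation $\sigma\sigma'$ of saddle connections is geodesic at the junction, unless $\sigma^{-1}$ and $\sigma'$ leave the same point of $\Sigma$ and make an angle less than $\pi$ there.
\end{itemize}

\section{KVol and small triangles}\label{sec:main}

\subsection{Outline of the proof}\label{sec:outline}
As in \cite[\S3.1]{BP}, we reduce to a statement about saddle connections. Write $|\alpha\cap\beta|$ for the number of transverse intersections of two saddle connections outside $\Sigma$. It is zero when they are parallel or equal.

\begin{Theo}\label{theo:sc}
Let $\alpha$ and $\beta$ be saddle connections whose unoriented directions make an angle $\theta\in[0,\pi/2]$. At least one of the following holds:
\begin{itemize}
\item[(i)] $l(\alpha)=l(\beta)=s$ and $|\alpha\cap\beta|=0$;
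\item[(ii)] $\displaystyle\frac{|\alpha\cap\beta|+1}{l(\alpha)l(\beta)}<\frac1{s^2}$;
\item[(iii)] $\displaystyle\frac{|\alpha\cap\beta|+1}{l(\alpha)l(\beta)}\le\frac{\sin\theta}{2\Area(T)}$ for some small triangle $T$ of $X$.
\end{itemize}
\end{Theo}

\begin{proof}[Proof of Theorem \ref{theo:main} using Theorem \ref{theo:sc}]
We may take $\gamma=\gamma_1\cdots\gamma_p$ and $\delta=\delta_1\cdots\delta_q$ to be concatenations of saddle connections. Fix small discs around the singularities. Outside the discs, push $\delta$ slightly to its left. Inside each disc, replace the passages of $\gamma$ and $\delta$ by chords, so that a passage of $\gamma$ meets a passage of $\delta$ at most once. There are $pq$ pairs of passages, so
\begin{equation}\label{eq:reduction}
\Int(\gamma,\delta)\le\sum_{i,j}\bigl(|\gamma_i\cap\delta_j|+1\bigr).
\end{equation}
By Theorem \ref{theo:sc}, each term is at most $\max(\frac1{s^2},\frac1{2\cA})\,l(\gamma_i)l(\delta_j)$. Summing gives \eqref{eq:main}.
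\end{proof}

\begin{Rema}
Equality in \eqref{eq:reduction} requires all passages to occur at the same singularity. The $\gamma_i$ and $\delta_j$ are then closed, so by bilinearity the study of equality reduces to closed saddle connections. The argument also shows that \eqref{eq:main} holds for the geometric intersection number.
\end{Rema}

To prove Theorem \ref{theo:sc}, we describe the loops of $\hat X$ of length at most $2s$ in \S\ref{sec:lengths}. In \S\ref{sec:inter} we turn the intersections of $\alpha$ and $\beta$ into a periodic subset of the plane, to which we apply the following result.

\begin{Prop}\label{prop:planar}
Let $0<h\le\sqrt2$, and let $L\subset\RR^2$ be the union of $N$ distinct cosets of a lattice of covolume $N\mu$. Assume that every non-zero $w=(w_1,w_2)\in L-L$ with $|w_1|\le h$ satisfies $|w|\ge1$. Then either $\mu>D(h)$, or $L$ contains three points with mutual distances in $[1,h]$ which span a triangle of area at most $\mu/2$.
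\end{Prop}

Until the end of \S\ref{sec:endproof}, we rescale $X$ so that $s=1$.

\subsection{Study of the short loops}\label{sec:lengths}

\begin{Def}
A piecewise straight loop in $\hat X$ is \emph{short} if its holonomy is non-zero and either its length is less than $2$, or its length is $2$ and it changes direction at some point other than $*$.
\end{Def}

By cutting the corner, a short loop can always be deformed to a loop of length less than $2$, through a homotopy supported away from $*$.

\begin{Lem}\label{lem:short}
The holonomy of a short loop has norm at least $1$. A short loop based at $*$ is homotopic, relative to $*$, to a single saddle connection.
\end{Lem}
\begin{proof}
Two saddle connections have total length at least $2$, so the second assertion follows from (G1). For the first, (G2) gives a closed geodesic of length less than $2$ in the free homotopy class of the loop. After translating it across its cylinder if necessary, it passes through $*$. It is then a single saddle connection, whose holonomy has norm at least $1$.
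\end{proof}

\begin{Lem}\label{lem:corner}
Let $\sigma$ and $\sigma'$ be saddle connections leaving the same singularity and making an angle less than $\pi$ there. Assume that their holonomies $B$ and $C$ satisfy $|B|,|C|,|B-C|\in[1,\sqrt2]$. Then $\sigma$ and $\sigma'$ are two sides of a small triangle of $X$, modelled on the triangle $T$ with vertices $0,B,C$.
\end{Lem}
\begin{proof}
Identify the sector between $\sigma$ and $\sigma'$ with the sector of $T$ at $0$. Following rays from the singularity defines, for small $t>0$, a map $f:tT\to X$ such that only $0$ is sent to $\Sigma$. Let $\lambda$ be the supremum of the $t\le1$ for which this holds, and extend $f$ to $\lambda T$ by continuity. If no point of $[\lambda B,\lambda C]\setminus\{B,C\}$ is sent to $\Sigma$, then $\lambda=1$ and $f$ is the required triangle.

Suppose that such a point $Z$ is sent to $\Sigma$. The path which follows $f([Z,\lambda B])$ and then the rest of $\sigma$ is a loop in $\hat X$. Its holonomy is $B-Z\ne0$, and its length is at most $\lambda\sqrt2+(1-\lambda)\sqrt2<2$. Lemma \ref{lem:short} gives $|B-Z|\ge1$. Likewise $|C-Z|\ge1$, and $|Z|\ge1$ because $f([0,Z])$ is a saddle connection. This contradicts Lemma \ref{lem:euclid}.
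\end{proof}

\subsection{Study of the intersection set}\label{sec:inter}
Let $\alpha$ and $\beta$ be saddle connections of lengths $a$ and $b$, with $|\alpha\cap\beta|\ge1$. Then $\theta>0$. We orient them and rotate $X$ so that their unit directions are, up to exchanging $\alpha$ and $\beta$,
\[
u=\left(\sin\tfrac\theta2,\cos\tfrac\theta2\right),\qquad v=\left(-\sin\tfrac\theta2,\cos\tfrac\theta2\right).
\]
Parametrise them by arc length as periodic maps $\alpha,\beta:\RR\to\hat X$ with $\alpha(0)=\beta(0)=*$, and set
\[
\Lambda:=\{(x,y)\in\RR^2:\alpha(x)=\beta(y)\}.
\]
This set is the union of exactly $N:=|\alpha\cap\beta|+1$ cosets of $a\ZZ\times b\ZZ$, one of which comes from $*$. We also define a linear isomorphism $\Phi$ and a number $h\le\sqrt2$ by
\[
\Phi(x,y):=xu-yv=\left((x+y)\sin\tfrac\theta2,\,(x-y)\cos\tfrac\theta2\right),\qquad h:=2\sin\tfrac\theta2.
\]

Write $\alpha[x,x']$ for the path traced by $\alpha$ as the parameter moves from $x$ to $x'$, and similarly for $\beta$. Two points $P=(x,y)$ and $P'=(x',y')$ of $\Lambda$ determine a loop
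\[
g_{PP'}:=\alpha[x,x']\,\beta[y',y],
\]
of length $|x'-x|+|y'-y|$ and holonomy $\Phi(P'-P)$.

\begin{Lem}\label{lem:close}
Let $P\ne P'$ be points of $\Lambda$ and let $w=\Phi(P'-P)$. If $|w_1|\le h$ and $|w|\le\sqrt2$, then $g_{PP'}$ is short. In particular $|w|\ge1$.
\end{Lem}
\begin{proof}
We first check that $a+b>2$. Pick $(x,y)\in\Lambda$ with $0<x<a$ and $0<y<b$. The loop $\alpha[0,x]\beta[y,0]$ has non-zero holonomy and a corner away from $*$, so $x+y>1$ by (G1). In the same way $(a-x)+(b-y)>1$.

Now write $P'-P=(\xi,\eta)$. From $|w_1|\le h$ we get $|\xi+\eta|\le2$. From $|w_2|\le\sqrt2\le2\cos\frac\theta2$ we get $|\xi-\eta|\le2$. Hence the length $|\xi|+|\eta|$ of $g_{PP'}$ is at most $2$.

Suppose it equals $2$. Then $\xi$ and $\eta$ are both non-zero, since otherwise $|w|=2$. If both junctions between the two arcs of $g_{PP'}$ were at $*$, we would have $\xi\in a\ZZ$ and $\eta\in b\ZZ$, and the length would be at least $a+b>2$. So one junction is a corner away from $*$, and the loop is short. The last assertion is Lemma \ref{lem:short}.
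\end{proof}

The next lemma carries triangles from the plane back to the surface.

\begin{Lem}\label{lem:transfer}
Let $P_1,P_2,P_3$ be distinct points of $\Lambda$ whose images by $\Phi$ are at mutual distances at most $h$. Then $X$ has a small triangle congruent to $\Phi(P_1)\Phi(P_2)\Phi(P_3)$.
\end{Lem}
\begin{proof}
Write $P_i=(x_i,y_i)$ and $g_{ij}=g_{P_iP_j}$. By Lemma \ref{lem:close}, the loops $g_{ij}$ are short and the three distances lie in $[1,\sqrt2]$. Let $I$ and $J$ be the smallest intervals containing the $x_i$ and the $y_i$ respectively. Both have positive length, as the $P_i$ are not aligned.

\medskip
\noindent\textbf{Case 1: $\alpha(I)\cup\beta(J)$ contains $*$.} The roles of $\alpha$ and $\beta$ being symmetric, assume that $\alpha(x_0)=*$ with $x_0\in I$. Number the points so that $x_0$ lies (weakly) between $x_1$ and $x_2$, and also between $x_1$ and $x_3$. For $j=2,3$, the loop
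\[
k_j:=\alpha[x_0,x_j]\,\beta[y_j,y_1]\,\alpha[x_1,x_0]
\]
is $g_{1j}$ with its base point moved to $*$. By Lemma \ref{lem:short}, it is homotopic relative to $*$ to a saddle connection $\sigma_j$ of holonomy $\Phi(P_j-P_1)$.

After cyclic cancellation of backtracking, $k_2^{-1}k_3$ becomes $\alpha[x_2,x_3]\beta[y_3,y_2]=g_{23}$. Thus $\sigma_2^{-1}\sigma_3$, which has length at least $2$, is freely homotopic to a loop of length less than $2$. By (G2) it is not a closed geodesic. By (G3), one of the pairs $(\sigma_2,\sigma_3)$ and $(\sigma_2^{-1},\sigma_3^{-1})$ leaves a common singularity at an angle less than $\pi$. Lemma \ref{lem:corner} gives the triangle.

\medskip
\noindent\textbf{Case 2: $\Gamma:=\alpha(I)\cup\beta(J)$ avoids $*$.} We slide $\Gamma$ until it meets a singularity. Choose a direction which contains no saddle connection, and in which the rays from the three points $\alpha(x_i)$ never meet $\Sigma$. This excludes only countably many directions. Let $\phi_t$ be the straight-line flow in the chosen direction.

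A trajectory ending at a singularity is dense in the past, so it crosses $\alpha(I)$. Since $\Gamma$ is compact, there is a first time $\tau>0$ at which some point of $\Gamma$ reaches $\Sigma$. The maps $\phi_t|_\Gamma$, $0\le t\le\tau$, form a homotopy. Put $\alpha'=\phi_\tau\circ\alpha|_I$ and $\beta'=\phi_\tau\circ\beta|_J$. These are unit speed paths with directions $u$ and $v$, and the points $\alpha'(x_i)=\beta'(y_i)$ are not singular. The loops $\alpha'[x_i,x_j]\beta'[y_j,y_i]$ have the same holonomy and length as the $g_{ij}$, and their corners are still away from $*$, so they are short. One of $\alpha'$ and $\beta'$ passes through $*$, and the argument of Case 1 applies to them without change.
\end{proof}

\subsection{Proof of Theorem \ref{theo:sc}}\label{sec:endproof}
If $|\alpha\cap\beta|=0$, then (i) or (ii) holds because both lengths are at least $1$. Otherwise, let $L=\Phi(\Lambda)$. Since $|\det\Phi|=\sin\theta$, the set $L$ consists of $N$ cosets of a lattice of covolume $N\mu$, where
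\[
\mu=\frac{ab\sin\theta}N.
\]
By Lemma \ref{lem:close}, $L$ satisfies the hypothesis of Proposition \ref{prop:planar}. If $\mu>D(h)=\sin\theta$, then $N<ab$, which is (ii). If not, the proposition and Lemma \ref{lem:transfer} give a small triangle $T$ of $X$ with $2\Area(T)\le\mu$, which is (iii). \qed

\subsection{Sharpness and proof of Corollary \ref{cor:conj}}\label{sec:sharp}
We use the staircase surfaces studied in \cite{CKM}. Glue unit squares numbered $1,\dots,2g-1$ so that the horizontal cylinders are $\{1,2\},\{3,4\},\dots,\{2g-1\}$ and the vertical cylinders are $\{1\},\{2,3\},\dots,\{2g-2,2g-1\}$. The resulting surface has genus $g$ and a single vertex. For $\varphi\in[\pi/3,\pi/2]$, deform it linearly so that the squares become unit rhombi of angle $\varphi$. The holonomies of saddle connections lie in the lattice spanned by the sides of a rhombus, and we find
\[
s=l_0=1,\qquad d=2\cA=\sin\varphi.
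\]

Let $e$ and $f$ be the bottom and left sides of the first rhombus. This rhombus is a cylinder whose core is homologous to $f$ and crosses $e$ once, so $\Int(e,f)=\pm1$. Its diagonals are homologous to $f+e$ and $f-e$, and hence have intersection $\pm2$. The product of their lengths is $2\sin\varphi$. They achieve the ratio $1/\sin\varphi=1/(sd)=1/(2\cA)$.

\begin{proof}[Proof of Corollary \ref{cor:conj}]
With a single singularity, every saddle connection is a closed curve with non-zero holonomy. Hence $s=\sys(X)$, and the inequality is Theorem \ref{theo:main}. Equality forces $2\cA=\frac{\sqrt3}2s^2$, hence an equilateral triangle of side $s$. It holds on the surfaces above for $\varphi=\pi/3$, as noted in \cite{BP}.
\end{proof}

\section{The case of convex polygons}\label{sec:convex}
In this section $X$ is as in Theorem \ref{theo:convex}, and $\Sigma$ is the image of the set of vertices. Angles equal to $\pi$ are allowed. By a \emph{diagonal} we mean a segment joining two vertices through the interior of a polygon. In view of Theorem \ref{theo:main}, we need lower bounds for $s$ and $\cA$.

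\subsection{Lengths of saddle connections}
The following lemma extends \cite[Lemma 3.5]{BP}, in the case where one point is a vertex, to arbitrary angles.

\begin{Lem}\label{lem:d}
Let $V$ be a vertex of one of the polygons $P$, and let $Z$ lie on a side of $P$ not containing $V$. Then $|VZ|\ge l_0\sin\theta_0$. If all angles are greater than $\pi/2$, then $|VZ|>l_0$ unless $[V,Z]$ is a side.
\end{Lem}
\begin{proof}
If $[V,Z]\subset\partial P$, this segment contains a side and the result is clear. Otherwise it cuts $P$ into two convex polygons. In one of them, the angles at $V$ and $Z$ add up to at most $\pi$. Follow $\partial P$ from $V$ to $Z$ along this piece. We get non-zero vectors $e_1,\dots,e_k$ with $k\ge2$, all of which except possibly $e_k$ are entire sides. Let $\chi_i$ be the angle by which the path turns between $e_i$ and $e_k$. Then $\chi_1$ is the sum of the two angles above, so $\pi\ge\chi_1\ge\dots\ge\chi_k=0$.

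If $\chi_1\le\pi/2$, the $e_i$ have pairwise non-negative scalar products, and $|VZ|>|e_1|\ge l_0$. Otherwise, let $j$ be the last index with $\chi_j>\pi/2$. The numbers $p=\pi-\chi_j$ and $q=\chi_{j+1}$ lie in $[0,\pi/2]$, and $p+q$ is an angle of $P$. Projecting on the normal to $e_k$, and noting that $q=0$ if $j+1=k$, we get
\[
|VZ|\ge\sum_i|e_i|\sin\chi_i\ge l_0(\sin p+\sin q).
\]
If $p+q\le\pi/2$, then $\sin p+\sin q\ge\sin(p+q)\ge\sin\theta_0$. If $p+q>\pi/2$, then $\sin p+\sin q>\sin p+\cos p\ge1$.
\end{proof}

Sides and diagonals have length at least $d$. Any other saddle connection crosses a side, and its first and last pieces each have length at least $d$, so its length is at least $2d$. Consequently
\begin{equation}\label{eq:sd}
l_0\ge s\ge d\ge l_0\sin\theta_0.
\end{equation}

\subsection{Areas of small triangles}

\begin{Lem}\label{lem:area}
Every small triangle $T$ of $X$ satisfies $2\Area(T)\ge sd$. The inequality is strict if all angles of the polygons are greater than $\pi/2$.
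\end{Lem}
\begin{proof}
If $d<\frac{\sqrt3}2s$, Lemma \ref{lem:euclid} gives the strict inequality. Otherwise $2d>\sqrt2\,s$, so each side of $T$ is a side or a diagonal of a polygon. A side of a polygon meeting the interior of $T$ cannot end there, so it would cross a side of $T$ transversally outside $\Sigma$, which is impossible. Hence $T$ lies in one polygon $P$, and its vertices $A,B,C$ are vertices of $P$.

\medskip
\noindent\textbf{Case 1: a side of $T$, say $[B,C]$, is a side of $P$.} As $T$ has no obtuse angle, the altitude from $A$ has its foot on $[B,C]$. Its length is at least $d$, and $|BC|\ge s$. If all angles of $P$ exceed $\pi/2$, this altitude is not a side of $P$, so it is longer than $l_0=d$ by Lemma \ref{lem:d}.

\medskip
\noindent\textbf{Case 2: the three sides of $T$ are diagonals of $P$.} Name the vertices so that the angles of $T$ at $B$ and $C$ are acute. We claim that the altitude from $A$ has length at least $d$. Assume it is shorter. Let $B'$ and $C'$ be the orthogonal projections of $B$ and $C$ on the line through $A$ parallel to $(BC)$. Then $A$ lies strictly between $B'$ and $C'$, and $|BB'|=|CC'|<d$.

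By convexity at $A$, one of the rays $[AB')$ and $[AC')$ misses the interior of $P$, say the first. In particular $B'$ is not an interior point. A ray from $B$ which enters the interior of $P$ stays there for a length at least $d$, so the ray $[BB')$ misses the interior as well. It follows that the part of $P$ lying on the other side of $(AB)$ from $C$ is contained in the right triangle $ABB'$.

This part contains a vertex $V\ne A,B$ of $P$. The segments $[A,V]$ and $[B,V]$ are concatenations of saddle connections, so they have length at least $s$. In particular $V\ne B'$. Thus $V$ lies in the open disc of diameter $[A,B]$, and
\[
|AB|^2>|AV|^2+|BV|^2\ge2s^2.
\]
This is impossible for a small triangle, and the claim follows. Finally $|BC|\ge s$, with strict inequality by Lemma \ref{lem:d} if all angles exceed $\pi/2$.
\end{proof}

\subsection{Proof of Theorem \ref{theo:convex}}
By \eqref{eq:sd} and Lemma \ref{lem:area}, both $s^2$ and $2\cA$ are at least $sd\ge(l_0\sin\theta_0)^2$. So \eqref{eq:convex} follows from Theorem \ref{theo:main}.

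Under (P1) we have $s=d=l_0$. Let $\alpha$ and $\beta$ be closed saddle connections with $\Int(\alpha,\beta)=l(\alpha)l(\beta)/l_0^2$. Then alternative (ii) of Theorem \ref{theo:sc} fails. Alternative (iii) requires $\theta=\pi/2$ and a small triangle of area $l_0^2/2$, and by Lemma \ref{lem:area} there is no such triangle if all angles exceed $\pi/2$. In alternative (i) both curves have length $l_0$, and by Lemma \ref{lem:d} they are sides if all angles exceed $\pi/2$. \qed

\subsection{Half-translation surfaces}\label{sec:half}
Let $X$ be a half-translation surface which is not a translation surface. Let $\tilde X$ be its translation double cover, with the preimage of $\Sigma$ as set of singularities. The two surfaces have the same $s$. If $X$ is made of convex polygons, so is $\tilde X$, with the same $l_0$, $\theta_0$ and $d$.

Given saddle connections $\alpha$ and $\beta$ on $X$, fix a lift $\tilde\alpha$ and let $\tilde\beta_1,\tilde\beta_2$ be the lifts of $\beta$. The non-singular intersections of $\alpha$ and $\beta$ correspond, with their signs, to those of $\tilde\alpha$ with $\tilde\beta_1$ and $\tilde\beta_2$. These two lifts have opposite holonomies, so they contribute with opposite signs. The signed count is therefore at most $\max_i|\tilde\alpha\cap\tilde\beta_i|$. Using the signed count in \eqref{eq:reduction} and applying Theorem \ref{theo:sc} on $\tilde X$, we obtain \eqref{eq:convex} and the bound $2/(\sqrt3\,s^2)$ on $X$.

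\section{The systolic volume and Bouw-M\"oller surfaces}\label{sec:BM}

\subsection{Proof of Theorem \ref{theo:two}}
We combine the packing argument of \cite{Tor}, using larger squares, with a surgery in the spirit of \cite[\S3]{MM}. Rescale so that $\sys(X)=1$. Any two closed curves can be put in general position, away from the singularities, with an arbitrarily small increase of length. For such curves we prove
\[
|\Int(\gamma,\delta)|\le2\,l(\gamma)l(\delta)
\]
by induction on the number $N$ of points of $\gamma\cap\delta$. The case $N=0$ is clear.

Resolving the self-crossings of $\gamma$ and $\delta$ according to their orientations splits them into simple closed curves. This preserves the homology classes and the set $\gamma\cap\delta$, and changes the total lengths arbitrarily little. By bilinearity we may thus assume that $\gamma$ and $\delta$ are simple and that $\Int(\gamma,\delta)\ne0$. Their lengths $a$ and $b$ are then at least $1$. Parametrise them periodically by arc length. The set $\Lambda=\{(x,y):\gamma(x)=\delta(y)\}$ consists of $N$ cosets of $a\ZZ\times b\ZZ$.

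Suppose that two distinct points of $\Lambda$ differ by $(\xi,\eta)$ with $|\xi|+|\eta|<1$. As the curves are simple, $0<|\xi|<a$ and $0<|\eta|<b$. We get embedded arcs $\gamma'\subset\gamma$ and $\delta'\subset\delta$ with the same two distinct endpoints. They form a loop of length less than $1$, which is therefore null-homologous. By symmetry assume $l(\delta')\le l(\gamma')$, and replace $\gamma'$ by an arc running alongside $\delta'$. The new curve is homologous to $\gamma$ and has length at most $a+\varepsilon$. It meets $\delta$ at most $N-1$ times, since the crossings on $\gamma'$, which include its two endpoints, are replaced by at most one. We conclude by applying the induction hypothesis and letting $\varepsilon\to0$.

If there are no such points, the open squares $\{|x|+|y|<1/2\}$ centred at the points of $\Lambda$ are disjoint. Each has area $1/2$, so $|\Int(\gamma,\delta)|\le N\le2ab$. \qed

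\subsection{Proof of Theorem \ref{theo:BM}}
We use Hooper's description \cite{Hoo}, as recalled in \cite[\S2.2]{BP}. The surface $S_{m,n}$ is glued from polygons $P(0),\dots,P(m-1)$, each inscribed in a circle. The first and last are regular $n$-gons. Every other $P(k)$ is an equiangular $2n$-gon whose sides are glued alternately to $P(k-1)$ and $P(k+1)$. The sides shared by $P(k-1)$ and $P(k)$ have length $\sin(k\pi/m)$, so $l_0=\sin(\pi/m)$. There are $r=\gcd(m,n)$ singularities. Around each of them one meets, periodically, corners of $P(0),P(1),\dots,P(m-1),\dots,P(1)$.

Assume $3\le r<n$. Then $n\ge6$ and (P1) holds. Rotating every polygon by $2\pi/n$ defines an isometry of $S_{m,n}$. It permutes the singularities transitively, since each is a vertex of $P(0)$. We label them by $\ZZ/r\ZZ$ so that this isometry adds $1$ to the label.

\begin{Lem}\label{lem:sysBM}
We have $\sys(S_{m,n})\ge2l_0$.
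\end{Lem}
\begin{proof}
By Section \ref{sec:convex}, all saddle connections have length at least $l_0$, and those of length less than $2l_0$ are sides or diagonals. It suffices to show that a closed side or diagonal has length at least $2l_0$.

Moving counter-clockwise, the label increases by $1$ along one side of $P(0)$ or $P(m-1)$, and along two consecutive sides of any other polygon. By induction on $k$, it increases by $k$ along a counter-clockwise side of $P(k-1)$ glued to $P(k)$. If this side is closed, then $r$ divides $k$. Hence $3\le k\le m-3$, and the length of the side is at least
\[
\sin\frac{3\pi}m=\left(1+2\cos\frac{2\pi}m\right)l_0\ge2l_0.
\]

A diagonal cutting off exactly two sides changes the label by $\pm1$ or $\pm2$, so it is not closed. As the polygons are inscribed in circles, any other diagonal is at least as long as some chord spanning three consecutive sides. The exterior angles are at most $2\pi/n\le\pi/3$. Projecting such a chord on the direction of the middle side shows that its length is at least $(1+2\cos\frac\pi3)l_0=2l_0$.
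\end{proof}

The extremal curves are of the type found in \cite{Bou25}. We check that they exist for all the values of $m$ and $n$ considered here.

\begin{Lem}\label{lem:pairBM}
There are two closed curves of length $2l_0$ on $S_{m,n}$ with algebraic intersection $2$.
\end{Lem}
\begin{proof}
Orient the sides of $P(0)$ and $P(m-1)$ counter-clockwise, and let $E$ be the set of those which start at the singularity $0$. These are exactly the ones which end at the singularity $1$, and there are $2n/r\ge4$ of them.

Turn counter-clockwise around either of these two singularities. The elements of $E$ belong alternately to $P(0)$ and $P(m-1)$. Consecutive ones are separated by one corner of a regular $n$-gon and one corner of each of $P(1),\dots,P(m-2)$, that is, by the angle
\[
\frac{(n-2)\pi}n+(m-2)\frac{(n-1)\pi}n.
\]
An element of $E$ is determined by its polygon and its oriented direction. Hence $E$ has the same cyclic order at both singularities.

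Let $e_1,e_2,e_3,e_4$ be consecutive in this order. The closed curves $e_1e_3^{-1}$ and $e_2e_4^{-1}$ cross once at each of the two singularities, and nowhere else. The signs agree: passing from $0$ to $1$ keeps the cyclic order, and exchanges the incoming and outgoing branches of both curves. The intersection is thus $\pm2$, and we reverse one curve if needed.
\end{proof}

The two lemmas give $\sys(S_{m,n})=2l_0$ and
\[
\KVol(S_{m,n})\ge\frac{\Vol(S_{m,n})}{2l_0^2}=2\SysVol(S_{m,n}).
\]
The reverse inequality is Theorem \ref{theo:two}. \qed

\section{Proof of Proposition \ref{prop:planar}}\label{sec:planar}
We will need the following classical result. Its first assertion is the theorem of Fejes T\'oth \cite{FT} and Rogers \cite{Rog} that no packing by translates of a centrally symmetric convex disc is denser than the best lattice packing. Its second assertion is Minkowski's description of critical lattices (see \cite[Lemma 2]{Mah}).

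\begin{Theo}\label{theo:FTR}
Let $K\subset\RR^2$ be a bounded open convex set, symmetric about $0$. Let $\Delta(K)$ be the least covolume of a lattice with no non-zero point in $K$. If $L$ is a periodic set with $(L-L)\cap K=\{0\}$, then the area per point of $L$ is at least $\Delta(K)$. Moreover, $\Delta(K)=|\det(p,q)|$ for some $p,q$ such that $p$, $q$ and $p-q$ lie on $\partial K$.
\end{Theo}

We treat separately $h<1$ and $h\ge1$, which correspond to $\theta<\pi/3$ and $\theta\ge\pi/3$ in Section \ref{sec:main}.

\paragraph{Case 1: $h<1$.} The open unit disc contains finitely many non-zero elements of $L-L$, and all of them satisfy $|w_1|>h$. So there is $h'\in(h,1)$ such that
\[
K=\{w:|w|<1,\ |w_1|<h'\}
\]
contains none of them. Theorem \ref{theo:FTR} gives $\mu\ge|\det(p,q)|$, with $p,q,p-q\in\partial K$.

If two of these three vectors have norm $1$, the third has norm $c\in[h',1]$, and $|\det(p,q)|=D(c)\ge D(h')$. Otherwise two of them have first coordinate $\pm h'$. The third cannot have first coordinate $\pm2h'$, so its first coordinate is $0$ and it equals $(0,\pm1)$. Then $|\det(p,q)|=h'\ge D(h')$. In both cases $\mu\ge D(h')>D(h)$.

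\paragraph{Case 2: $h\ge1$.} Now any two points of $L$ are at distance at least $1$. Take a Delaunay triangulation of $L$ which is invariant under the lattice. Counting angles shows that it has $2N$ triangles per period. The two angles $\varphi,\varphi'$ opposite to an edge satisfy $\varphi+\varphi'\le\pi$, and hence $\cot\varphi+\cot\varphi'\ge0$.

A triangle $T$ with sides $c_1\le c_2\le c_3$ and opposite angles $\varphi_1,\varphi_2,\varphi_3$ has area $\frac14\sum_ic_i^2\cot\varphi_i$. We truncate this formula and set
\[
W(T):=\frac14\sum_{i=1}^3\min(c_i^2,2)\cot\varphi_i.
\]
Summing over a period and grouping the terms by edges $e$, we get
\[
\sum_T\bigl(\Area(T)-W(T)\bigr)=\frac14\sum_e\max(c_e^2-2,0)\,(\cot\varphi_e+\cot\varphi'_e)\ge0.
\]
The total area is $N\mu$, so some triangle $T$ satisfies $2W(T)\le\mu$. There are three possibilities for its longest side.

\begin{itemize}
\item If $c_3>\sqrt2$, we use that $\varphi_1$ and $\varphi_2$ are acute and that $c_1,c_2\ge1$:
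\begin{align*}
4W(T)&\ge(\cot\varphi_1+\cot\varphi_3)+(\cot\varphi_2+\cot\varphi_3)\\
&=\frac1{\sin\varphi_3}\left(\frac{\sin\varphi_2}{\sin\varphi_1}+\frac{\sin\varphi_1}{\sin\varphi_2}\right)\ge2.
\end{align*}
Equality throughout would require $c_1=c_2=1$ and $\varphi_3=\pi/2$, hence $c_3=\sqrt2$. Therefore $\mu>1\ge D(h)$.

\item If $h<c_3\le\sqrt2$, then $W(T)=\Area(T)$, and Lemma \ref{lem:euclid} gives $\mu\ge D(c_3)>D(h)$.

\item If $c_3\le h$, the sides of $T$ lie in $[1,h]$ and $\Area(T)=W(T)\le\mu/2$.
\end{itemize}
In each case one of the two conclusions of Proposition \ref{prop:planar} holds. \qed

\end{document}
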